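\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\vol}{vol}
\newcommand\SR{{\rm SR}}
\newcommand\Wirt{{\rm Wirt}}
\newcommand\Spin{{\rm Spin}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\RP{{\mathbb R\mathbb P}}
\newcommand\CP{{\mathbb C\mathbb P}}
\newcommand\HP{{\mathbb H\mathbb P}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Capacity and Wirtinger constants]{Capacity, Wirtinger constants,
and quaternionic projective space}
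\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bangert, Katz, Shnider and Weinberger proved that~$\HP^{2n}$
and~$\CP^{4n}$ have the same optimal stable systolic ratio in the
middle dimension. We give a short proof that uses no homotopy theory:
the two manifolds share an affine chart, and the complex hyperplane at
infinity has zero capacity. A separate argument identifies the common
value with a Wirtinger constant. For~$\HP^2$ and~$\CP^4$ the value
is~$14$, whether or not there is a~$\Spin(7)$ manifold with~$b_4=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Systolic ratios of projective spaces}
\label{one}

This paper concerns the best constants in the middle-dimensional
systolic inequalities for complex and quaternionic projective spaces.

The model for such inequalities is a 1952 theorem of P.~M.~Pu
\cite{Pu}, which followed C.~Loewner's result for the torus.
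On~$\RP^2$, the squared length of a shortest noncontractible loop is at
most~$\frac{\pi}{2}$ times the area, with equality for constant
curvature.

In higher dimensions, loops are replaced by real cycles. Let~$M$ be a
closed manifold of dimension~$2k$ with a Riemannian metric~$g$. The
\emph{stable norm} of a class in~$H_k(M,\R)$ is the infimum
of~$\sum|r_i|\vol_k(\sigma_i)$ over the real Lipschitz
cycles~$\sum r_i\sigma_i$ in the class. The \emph{stable
systole}~$\stsys_k(g)$ is the least stable norm of a nonzero element in
the image of~$H_k(M,\Z)$. The \emph{optimal systolic ratio} is
\[
\SR_k(M)=\sup_g\frac{\stsys_k(g)^2}{\vol(g)}.
\]

M.~Gromov \cite[Theorem~4.36]{Gr} showed that~$\SR_2(\CP^2)=2$, so that
the symmetric metric is again extremal. The quaternionic case turned
out differently, because of the following theorem of V.~Bangert,
M.~Katz, S.~Shnider and S.~Weinberger \cite[Theorem~1.2]{BKSW}. Our
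main purpose is to give it a short proof.

\begin{theorem}[Bangert, Katz, Shnider, Weinberger]
\label{main}
For every~$n\geq1$,
\[
\SR_{4n}(\HP^{2n})=\SR_{4n}(\CP^{4n}).
\]
\end{theorem}

The symmetric metrics of~$\HP^{2n}$ and~$\CP^{4n}$ have the
ratios~$\frac{(4n+1)!}{((2n+1)!)^2}$ and~$\frac{(4n)!}{((2n)!)^2}$
respectively, see \cite{Be,BKSW}. The first is the smaller, so the
symmetric metric of~$\HP^{2n}$ is not extremal.

The same point of view also yields the common value. Write~$|\;|$ for
the Euclidean norm of an exterior form, and~$\|\;\|$ for its
\emph{comass}, that is, its largest value on an orthonormal frame. The
\emph{Wirtinger constant} of \cite{BKSW} is
\[
\Wirt_k=\max\left\{\frac{|\omega\wedge\omega|}{\|\omega\|^2}\;:\;
0\neq\omega\in\Lambda^k(\R^{2k})^*\right\}.
\]

\begin{theorem}
\label{value}
For every even~$k\geq2$, one has~$\SR_k(\CP^k)=\Wirt_k$.
\end{theorem}

\begin{corollary}
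\label{fourteen}
One has~$\SR_4(\HP^2)=\SR_4(\CP^4)=14$. In particular, the
Fubini--Study metric of~$\CP^4$, whose ratio is~$6$, is not extremal.
\end{corollary}

The value~$14$ was conjectured in \cite{BKSW}. It was proved there
under the hypothesis that some compact manifold with
holonomy~$\Spin(7)$ has~$b_4=1$. The best unconditional result we have
found in the literature places the value in the interval~$[6,14]$, see
\cite[Proposition~1.4]{BKSW} and \cite{GHK}.

We know of two earlier proofs of Theorem~\ref{main}. Both rest on
I.~Babenko's method \cite{Ba} of pulling back metrics by simplicial
maps. In \cite{BKSW}, cells are attached to~$\CP^{4n}$, with the help of
the relative Hurewicz theorem, until it becomes homotopy equivalent
to~$\HP^{2n}$. The equivalence is deformed to be injective over a top
simplex. The new cells are then given long cylindrical metrics, and
cycles are pushed out of them by the coarea and isoperimetric
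inequalities. M.~Brunnbauer \cite{Br} put these steps in axiomatic form.
Using maps to loop spaces of spheres, he obtained the more general
result that the stable systolic constant is determined by the
multilinear intersection form.

The proof below works with differential forms on the two manifolds
themselves. The reciprocal of~$\SR_k$ is the infimum of an~$L^2$ energy,
and this energy does not see a submanifold of codimension two. The
ingredients are familiar. The map~$\CP^{4n}\to\HP^{2n}$ and the~$L^2$
comass norm both appear in \cite[Sections~6 and~3]{BKSW}, and the
logarithmic cutoff is classical in potential theory. The contribution
here is to observe that they suffice. Beyond de Rham theory and
Poincar\'e duality, the only result quoted in the proof is Federer's
duality between stable norm and comass.

Section~\ref{two} expresses the systolic ratio in terms of the energy,
and Section~\ref{three} proves Theorem~\ref{main}. That proof is
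independent of the rest of the paper. Section~\ref{four} computes the
least energy of a constant form on a cube, and Section~\ref{five}
deduces Theorem~\ref{value} and Corollary~\ref{fourteen}.

\section{Federer's duality and the energy of a form}
\label{two}

All forms and metrics are smooth. Let~$k\geq 2$ be even, and let~$M$ be
a closed connected oriented~$2k$-manifold with~$b_k(M)=1$. Let~$a$
generate the image of~$H^k(M,\Z)$ in de Rham cohomology. By Poincar\'e
duality,~$\int_M a^2=\pm1$. We write~$\omega\in a$ if~$\omega$ is a
closed form representing~$a$, and~$\|\omega\|_g$ for its pointwise
comass.

H.~Federer's theorem (\cite[4.10]{Fe}, see also \cite[4.35]{Gr}) states
that the norm on~$H^k(M,\R)$ dual to the stable norm is the infimum
of~$\max_M\|\omega\|_g$ over the closed forms in a class.
As~$b_k(M)=1$, this means that
\begin{equation}
\label{dual}
\frac{1}{\stsys_k(g)}=\inf_{\omega\in a}\;\max_M\|\omega\|_g.
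\end{equation}

\begin{definition}
The \emph{energy} of a~$k$-form~$\omega$ on a measurable set~$S$ is
\[
E(\omega,g;S)=\int_S\|\omega\|_g^2\;d\!\vol_g.
\]
We omit~$S$ when it is the whole manifold.
\end{definition}

\begin{lemma}
\label{energy}
One has~$\SR_k(M)^{-1}=\inf E(\omega,g)$, where the infimum is over
all~$\omega\in a$ and all metrics~$g$ on~$M$.
\end{lemma}

\begin{proof}
By \eqref{dual},
\[
\SR_k(M)^{-1}=\inf_{\omega,\,g}\,
\bigl(\max_M\|\omega\|_g\bigr)^2\vol(g)\;\geq\;
\inf_{\omega,\,g}E(\omega,g).
\]
Conversely, given~$\omega$ and~$g$, take a smooth
function~$u>\|\omega\|_g$. For the metric~$u^{2/k}g$, the form~$\omega$
has comass less than~$1$, and the total volume
is~$\int_M u^2\,d\!\vol_g$. Hence~$\SR_k(M)^{-1}\leq\int_M
u^2\,d\!\vol_g$. Now let~$u$ tend uniformly to~$\|\omega\|_g$.
\end{proof}

In this infimum, the metric need only be defined on an open set of full
measure.

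\begin{lemma}
\label{extend}
Let~$\omega$ be a~$k$-form on~$D$, a closed manifold or a closed cube of
dimension~$2k$. Let~$g$ be a metric on an open set~$U\subset D$ of full
measure. For each~$\eps>0$ there is a metric~$g'$ on~$D$
with~$E(\omega,g')\leq E(\omega,g;U)+\eps$.
\end{lemma}

\begin{proof}
Fix a metric~$h$ on~$D$ and a compact set~$K\subset U$
with~$E(\omega,h;D\setminus K)<\eps$. Let~$\rho_j:D\to[0,1]$ be smooth,
equal to~$1$ on~$K$, and supported in the~$\frac1j$-neighborhood of~$K$.
For large~$j$ the supports lie in a fixed compact subset of~$U$, so the
metrics~$g_j=\rho_jg+(1-\rho_j)h$ are smooth on~$D$ and uniformly
comparable to~$h$. By bounded convergence,~$E(\omega,g_j)$ tends
to~$E(\omega,g;K)+E(\omega,h;D\setminus K)$.
\end{proof}

\section{Capacity of a hyperplane and equality of the ratios}
\label{three}

We recall why a submanifold of codimension two has zero capacity.

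\begin{lemma}
\label{capacity}
Let~$Z$ be a compact submanifold of codimension~$2$ in a closed
Riemannian manifold. There are smooth functions~$\chi_j$ with values
in~$[0,1]$, each vanishing near~$Z$, such that~$1-\chi_j$
and~$d\chi_j$ tend to zero in~$L^2$.
\end{lemma}

\begin{proof}
Let~$r$ be the distance to~$Z$. Fix a smooth~$\phi:\R\to[0,1]$ equal
to~$1$ on~$(-\infty,1]$ and to~$0$ on~$[2,\infty)$. For large~$j$
put~$\chi_j=\phi\bigl(-\frac1j\log r\bigr)$. This function is~$0$
for~$r\leq e^{-2j}$ and~$1$ for~$r\geq e^{-j}$,
and~$|d\chi_j|=O\bigl(\frac{1}{jr}\bigr)$. The hypersurface~$\{r=t\}$ has
volume~$O(t)$. Therefore
\[
\int|d\chi_j|^2\,d\!\vol\leq\frac{\rm const}{j^2}
\int_{e^{-2j}}^{e^{-j}}\frac{dt}{t}=\frac{\rm const}{j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let~$k=4n$, and let scalars act on the right. View~$\CP^{4n}$ as the
space of complex lines in~$\C\oplus\HH^{2n}\subset\HH^{2n+1}$. Sending
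such a line to its quaternionic span defines a smooth map
\[
p:\CP^{4n}\to\HP^{2n}.
\]
It takes~$[1:q]$ to~$[1:q]$, and it takes the hyperplane at
infinity~$Z=\CP^{4n-1}$ into the hyperplane at infinity. Thus~$p$
identifies the two affine charts, and we regard~$U=\HH^{2n}$ as an open
set of full measure in both manifolds. In particular~$p$ has
degree~$\pm1$. If~$a$ is the generator in degree~$k$ for~$\HP^{2n}$,
then~$\int(p^*a)^2=\pm1$, so~$p^*a$ is a generator for~$\CP^{4n}$.

Take a form~$\omega\in a$ and a metric~$g$ on~$\HP^{2n}$. The
form~$p^*\omega$ agrees with~$\omega$ on~$U$. Lemmas~\ref{energy}
and~\ref{extend} give
\[
\SR_k(\CP^{4n})^{-1}\leq E(p^*\omega,g;U)=E(\omega,g).
\]
Taking the infimum, we get~$\SR_k(\CP^{4n})\geq\SR_k(\HP^{2n})$.

Now take a form~$\omega\in p^*a$ and a metric~$g$ on~$\CP^{4n}$.
Fix~$\alpha\in a$ and write~$\omega=p^*\alpha+d\beta$. Let~$\chi_j$ be
given by Lemma~\ref{capacity} for~$Z\subset(\CP^{4n},g)$. The
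form~$\chi_j\beta$ has compact support in~$U$, so it extends by zero
to~$\HP^{2n}$. There we set
\[
\omega_j=\alpha+d(\chi_j\beta)\in a.
\]
On~$U$ we have
\[
\omega_j-\omega=(\chi_j-1)\,d\beta+d\chi_j\wedge\beta.
\]
This tends to zero in~$L^2(U,g)$, because~$\beta$ and~$d\beta$ are
bounded on the compact manifold~$\CP^{4n}$. Since the comass is a norm
dominated by the Euclidean norm, Lemmas~\ref{energy} and~\ref{extend}
give
\[
\SR_k(\HP^{2n})^{-1}\leq E(\omega_j,g;U)\longrightarrow E(\omega,g).
\]
Taking the infimum, we get~$\SR_k(\HP^{2n})\geq\SR_k(\CP^{4n})$.
\end{proof}

\section{Lamination and the least energy of a constant form}
\label{four}

We turn to the value of the ratio. Let~$k\geq2$ be even, and
let~$P=[0,1]^{2k}$. For a constant~$k$-form~$\omega$ on~$\R^{2k}$, define
\[
Q(\omega)=\inf_{\beta,\,g}E(\omega+d\beta,g;P),
\]
where~$g$ is a metric on~$P$ and~$\beta$ has compact support in the
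interior of~$P$. Taking~$\beta=0$ and the Euclidean metric, we see that
\begin{equation}
\label{trivial}
0\leq Q(\omega)\leq\|\omega\|^2\leq|\omega|^2.
\end{equation}
The function~$Q$ is a quasiconvex envelope in the sense of the calculus
of variations. Lemma~\ref{tile} and Lemma~\ref{moves}(2) adapt standard
arguments of that subject, see \cite{Da} and, for differential forms,
\cite{BDS}.

\begin{lemma}
\label{tile}
Let~$D$ be as in Lemma~\ref{extend}, with a~$k$-form~$\eta$ and a
metric~$h$. Let~$\Omega_1,\ldots,\Omega_m$ be disjoint open subsets of the
interior of~$D$. Suppose that~$\Omega_i$ has a coordinate chart, with image
of finite Lebesgue measure~$v_i$, in which~$\eta$ is a constant
form~$\omega_i$. Then
\[
\inf_{\beta,\,g}E(\eta+d\beta,g)\leq\sum_iv_i\,Q(\omega_i)+
E\Bigl(\eta,h;D\setminus\bigcup_i\Omega_i\Bigr),
\]
where~$\beta$ has compact support in the interior of~$D$.
\end{lemma}

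\begin{proof}
Choose finitely many closed dyadic cubes in the charts, with disjoint
interiors, so that the uncovered part of~$\bigcup\Omega_i$ contributes
less than~$\eps$ to~$E(\eta,h)$. Choose~$(\beta_i,g_i)$ on~$P$
with~$E(\omega_i+d\beta_i,g_i)<Q(\omega_i)+\eps$.

Consider a chosen cube of side~$\delta$ in~$\Omega_i$, and let~$\psi$ be
the homothety onto~$P$. On this cube put~$\beta=\delta^k\psi^*\beta_i$
and~$g=\psi^*g_i$. Then~$\eta+d\beta=\delta^k\psi^*(\omega_i+d\beta_i)$,
so the energy of the cube is less
than~$\delta^{2k}(Q(\omega_i)+\eps)$. Outside the cubes put~$\beta=0$
and~$g=h$. The form~$\beta$ is smooth on~$D$, and~$g$ is smooth off the
boundaries of the cubes. Apply Lemma~\ref{extend} and let~$\eps\to0$.
\end{proof}

A form is \emph{simple} if it is a wedge product of~$1$-forms.

\begin{lemma}
\label{moves}
Let~$\omega$ and~$\sigma$ be constant~$k$-forms, with~$\sigma$ simple.
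\begin{enumerate}
\item For~$A\in GL(2k,\R)$, one has~$Q(A^*\omega)=|\det A|\,Q(\omega)$.
\item The function~$t\mapsto Q(\omega+t\sigma)$ is convex.
\item If~$\sigma\wedge\omega=0$, then~$Q(\omega+\sigma)=Q(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{tile} to~$\eta=A^*\omega$ on~$P$, using~$A$ as a
chart on the interior of~$P$. This
gives~$Q(A^*\omega)\leq|\det A|\,Q(\omega)$. The opposite inequality
follows by using~$A^{-1}$. In view of~(1), we may assume from now on
that~$\sigma=dx_1\wedge\cdots\wedge dx_k$.

(2) Let~$s<0<t$, and define~$\theta$ by~$\theta s+(1-\theta)t=0$.
Since~$\omega$ is arbitrary, it suffices to show that
\begin{equation}
\label{convex}
Q(\omega)\leq\theta\,Q(\omega+s\sigma)+(1-\theta)\,Q(\omega+t\sigma).
\end{equation}
By smoothing a sawtooth, choose a function~$f$ of period~$1$
with~$s\leq f'\leq t$, such that~$f'=s$ and~$f'=t$ on open subsets
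of~$(0,1)$ of measures at least~$\theta-\eps$ and~$1-\theta-\eps$.
Let~$\chi:P\to[0,1]$ be smooth, compactly supported in the interior, and
equal to~$1$ on an open set of measure at least~$1-\eps$. For an
integer~$N$, put
\[
\eta=\omega+d\left(\tfrac1N\,\chi\,f(Nx_1)\,
dx_2\wedge\cdots\wedge dx_k\right).
\]
For large~$N$ we have~$|\eta|\leq L=|\omega|+t-s+1$. Moreover,~$\eta$
equals~$\omega+s\sigma$ and~$\omega+t\sigma$ on open sets whose measures are
within~$2\eps$ of~$\theta$ and~$1-\theta$. The rest of~$P$ has Euclidean
energy at most~$4\eps L^2$. Lemma~\ref{tile} gives \eqref{convex} up to
an error~$O(\eps)$, and we let~$\eps\to0$.

(3) The hypothesis says that every monomial of~$\omega$ contains one
of~$dx_1,\ldots,dx_k$. Let~$A$ multiply~$x_1,\ldots,x_k$
by~$\delta\in(0,1)$ and fix the other coordinates.
Then~$|A^*\omega|\leq\delta|\omega|$ and~$A^*\sigma=\delta^k\sigma$.
For~$|t|=\delta^{1-k}$, item~(1) and \eqref{trivial} give
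\[
Q(\omega+t\sigma)\leq\delta^{-k}\bigl(\delta|\omega|+\delta\bigr)^2
=\delta\,|t|\,\bigl(|\omega|+1\bigr)^2.
\]
Letting~$\delta\to0$, we see that~$Q(\omega+t\sigma)=o(|t|)$
as~$t\to\pm\infty$. A convex function with this property is constant.
\end{proof}

\begin{proposition}
\label{kappa}
There is a constant~$\kappa$, depending only on~$k$, such
that~$Q(\omega)=\kappa\,|\omega^2|$ whenever~$\omega^2\neq0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{moves}, the quotient~$Q(\omega)/|\omega^2|$ is unchanged by
a linear change of coordinates. It is also unchanged by adding
to~$\omega$ a simple form~$\sigma$ with~$\sigma\wedge\omega=0$. We use
these operations to reduce~$\omega$ to a fixed form.

Write~$\omega=\sum c_I\,dx_I$, summed over the~$k$-element
subsets~$I$ of~$\{1,\ldots,2k\}$. Let~$I'$ denote the complement of~$I$,
and let~$I_0=\{1,\ldots,k\}$. Each coefficient of~$A^*\omega$ is a nonzero
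polynomial in~$A$, so we may assume that all the~$c_I$ are nonzero.

Consider the sets~$I\neq I_0$ that contain~$1$, in order of decreasing
cardinality of~$I\setminus I_0$. Given~$I$, form~$J$ by exchanging an
element of~$I\setminus I_0$ for an element of~$I_0\setminus I$.
Since~$I$ and~$J$ share~$k-1$ elements, the form
\[
\sigma=-c_I\,dx_I+u\,dx_J
\]
is simple for every~$u\in\R$. Since~$c_{J'}\neq0$, we can choose~$u$ so
that~$\sigma\wedge\omega=0$. Adding~$\sigma$ kills~$c_I$ and changes no
other coefficient except~$c_J$. The set~$J$ contains~$1$, and it
either equals~$I_0$ or comes later in our order. Thus the coefficients
already killed stay zero, and the coefficients of sets not containing~$1$
stay nonzero.

At the end,~$c_I=0$ for every~$I\neq I_0$ containing~$1$. For such~$I$ we
have~$dx_{I'}\wedge\omega=0$, so we may kill~$c_{I'}$ as well. What
remains is~$c\,dx_{I_0}+c'\,dx_{I_0'}$, and~$cc'\neq0$ because its square
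is nonzero. Rescaling~$x_1$ and~$x_{k+1}$ turns it
into~$dx_{I_0}+dx_{I_0'}$.
\end{proof}

\section{Wirtinger constant and the Cayley form}
\label{five}

\begin{proof}[Proof of Theorem~\ref{value}]
The upper bound is Gromov's calculation, as in
\cite[Section~5]{BKSW}. For a metric~$g$ and a form~$\omega$
representing a generator~$a$,
\[
1=\Bigl|\int_{\CP^k}\omega^2\Bigr|\leq\Wirt_k\,E(\omega,g).
\]
Hence~$\SR_k(\CP^k)\leq\Wirt_k$ by Lemma~\ref{energy}.

For the lower bound, let~$\Phi$ be a constant form that
attains~$\Wirt_k$. Proposition~\ref{kappa} and \eqref{trivial}
give~$\kappa|\Phi^2|=Q(\Phi)\leq\|\Phi\|^2$, so that~$\kappa\leq1/\Wirt_k$.

The map~$z\mapsto\bigl[\sqrt{1-|z|^2}:z\bigr]$ identifies the open unit
ball~$B\subset\C^k$ with the affine part of~$\CP^k$. It pulls the
Fubini--Study form back to a constant multiple of the standard symplectic
form. The class~$a$ is represented by a multiple~$\eta$ of
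the~$\frac k2$-th power of the Fubini--Study form. In this chart~$\eta$
is therefore a constant form~$\omega$, and~$\vol(B)\,|\omega^2|=1$.
Lemmas~\ref{energy} and~\ref{tile} now give
\[
\SR_k(\CP^k)^{-1}\leq\vol(B)\,Q(\omega)=\kappa\leq\frac{1}{\Wirt_k}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fourteen}]
By Theorems~\ref{main} and~\ref{value}, we need only the known
value~$\Wirt_4=14$, see \cite[Section~9]{BKSW}. We recall a short
derivation. The Cayley form on~$\R^8$ is self-dual, is a signed sum
of~$14$ distinct monomials, and has comass~$1$ by R.~Harvey and
H.~B.~Lawson \cite{HL}. Hence~$\Wirt_4\geq14$.

The opposite bound follows from a count due to J.~Hebda and M.~Katz
\cite{HK}. Let~$\omega=\sum c_I\,dx_I$ be a~$4$-form on~$\R^8$. For each
triple~$J$ of indices, inserting the three corresponding basis vectors
in~$\omega$ gives a~$1$-form of norm at most~$\|\omega\|$.
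Thus~$\sum_{I\supset J}c_I^2\leq\|\omega\|^2$. Summing over the~$56$
triples gives~$4|\omega|^2\leq56\|\omega\|^2$.
Finally,~$|\omega^2|=|\langle\omega,*\omega\rangle|\leq|\omega|^2$.
\end{proof}

\begin{remark}
By \cite[Corollary~1.5]{Br}, two closed connected
oriented~$2k$-manifolds whose intersection forms are equivalent
over~$\Z$ have the same~$\SR_k$. Combined with Theorem~\ref{value}, this
gives~$\SR_k(M)=\Wirt_k$ for every~$M$ as in Section~\ref{two}. In
particular, the optimal middle-dimensional ratio of the octonionic
projective plane is~$\Wirt_8$.
\end{remark}

\end{document}
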